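\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{RATIONAL LAX REPRESENTATIONS AND THE CLASSIFICATION OF RECURSION OPERATORS OF HYDRODYNAMIC TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the construction of recursion operators from rational Lax functions to linear Lax systems of any size, and we prove that the extended construction has a converse. For a quasilinear system with cyclic matrix, every recursion operator of hydrodynamic type is hereditary. For $n$ fields, the operators with a given cyclic leading term and $r$ nonlocal terms are classified by $2nr$ functions of one variable. Jordan blocks are allowed, and no Hamiltonian structure is assumed. Every value of $r$ gives new systems, and these systems approximate any semi-Hamiltonian system to any finite order.

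\medskip
\noindent{\it Keywords: integrable system, recursion operator, Lax representation, system of hydrodynamic type.}
\end{abstract}

\section*{I. Introduction}

A recursion operator can often be read off from a Lax representation by the method of G\"urses, Karasu and Sokolov \cite{GKS}. For the dispersionless Lax equation
\begin{equation}\label{lax}
L_t=\{B,L\},\qquad \{f,g\}=p\,(f_pg_x-f_xg_p),
\end{equation}
this was done in \cite{GZh} for polynomial $L$. In \cite{Zh} the method was adapted to rational $L$ and carried out for two Lax functions. One of them gives a system from \cite{Str} whose Hamiltonian operators are degenerate. Multi-Hamiltonian structures for meromorphic Lax functions were later obtained in \cite{SB}.

These equations are systems of hydrodynamic type,
\begin{equation}\label{sys}
u_t=V(u)\,u_x,\qquad u=(u^1,\dots,u^n),
\end{equation}
and the operators found in \cite{GZh,Zh} have the form
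\begin{equation}\label{R}
\R=A(u)+\sum_{a=1}^r W_a(u)u_x\,D^{-1}\gamma^a(u).
\end{equation}
Here $A$ and $W_a$ are $n\times n$ matrices, the $\gamma^a$ are one-forms written as rows, and $D=D_x$. We call (\ref{R}) an {\it operator of hydrodynamic type}. The matrix $A$ is its {\it leading term}, and the other summands are its {\it tails}.

Several other families of this kind are known. The quotient of two compatible Dubrovin--Novikov operators, with nondegenerate denominator, has $r\le n$. The case $r=0$ is that of Nijenhuis operators \cite{BKM3,BKM4}. The recursions of Lorenzoni and Magri \cite{LM} and of Lorenzoni \cite{Lor} correspond to $r=1$. Related recursion schemes exist for bi-flat F-manifolds and their generalizations \cite{AL1,LW}. The criteria of Teshukov and Sheftel \cite{Sh} concern a different class, namely differential operators with coefficients rational in $u_x$.

Here we treat the whole class (\ref{R}). If $p(\lambda,u)$ is a root of $L=\lambda$, then (\ref{lax}) is equivalent to $\rho_t=\tau_x$ with $\rho=\log p$ and $\tau=B(p)$. We shall see that for rational $L$ these functions satisfy a linear system of the form
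\begin{equation}\label{lin}
d\rho=\sum_{b=1}^r\sigma_b\,\gamma^b(A-\lambda)^{-1},\qquad
d\sigma_a=d\rho\;W_a,\qquad d\tau=d\rho\;V .
\end{equation}
The unknowns are $\sigma_1,\dots,\sigma_r,\rho,\tau$, the differential is taken in $u$, and the matrices $A,W_a,V$ commute with each other.

We take this as a definition. A system (\ref{lin}) with commuting matrices is a {\it rational Lax representation} of (\ref{sys}) if it is completely integrable for all large $\lambda$. It is {\it faithful} if the forms $d\rho$, or equivalently the forms $\gamma^bA^k$, span the cotangent space at a generic point.

A matrix is {\it cyclic} if each eigenvalue has only one Jordan block. We call (\ref{R}) {\it regular} if $A$ is cyclic. Let $V$ be cyclic, as it is for every strictly hyperbolic system. We prove the following.

\begin{enumerate}
\item Every recursion operator (\ref{R}) is hereditary and generates local commuting flows (Theorem 3). General locality theorems such as that of \cite{Ser} take the hereditary property as a hypothesis.
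\item Every faithful rational Lax representation gives a recursion operator. Conversely, every recursion operator (\ref{R}) gives a rational Lax representation, which can be made faithful if the operator is regular (Theorems 4 and 5).
\item Regular recursion operators with a given leading term and $r$ tails are parametrized by $2nr$ arbitrary functions of one variable (Theorem 5).
\item For all $n\ge2$ and $r\ge1$ there are systems that have a regular recursion operator with $r$ tails and none with fewer. Every finite jet of a semi-Hamiltonian system is the jet of a system with a regular recursion operator (Theorem 7).
\end{enumerate}

A scalar rational Lax function of degree $N$ gives exactly $N-1<n$ tails (Lemma 9). So for $r>n$ no regular recursion operator of the systems in item~4 comes from such a function, from a Dubrovin--Novikov pair as above, or from \cite{LM,Lor}.

Some of the tools are borrowed. The bracket (\ref{br}) goes back to Nijenhuis, and companion coordinates are taken from \cite{BKM3}. Lemma 1(b) is a pointwise counterpart of the connections used in \cite{AL2}. Flat connections that depend on a parameter as in (\ref{lin}) appear in \cite{KK,MH} and, for $r=n$, in \cite{LW}. In particular, the matrix $\Phi$ defined by $d\Phi^b_a=\gamma^bW_a$ solves the equation $d(d\Phi\,A)=d\Phi\wedge d\Phi$ studied in \cite{MH}.

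\section*{II. Recursion Operators and Rational Lax Representations}

All results are local. Functions are holomorphic on a ball, which we shrink when necessary. Repeated indices $a,b$ are summed from $1$ to $r$. We use the conventions
\[
d\alpha(X,Y)=(\partial_X\alpha)Y-(\partial_Y\alpha)X,\qquad
(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X).
\]
A prime denotes the Fr\'echet derivative, and $K_a=W_au_x$.

The operator $\R$ is a {\it recursion operator} of $u_t=K$ if $\R'[K]=K'\R-\R K'$. It is {\it hereditary} if $\R'[\R\phi]\psi-\R\R'[\phi]\psi$ is symmetric in $\phi$ and $\psi$. The presentation (\ref{R}) is {\it minimal} if the $W_a$ are linearly independent over $\mathbb C$ and so are the $\gamma^a$. A minimal presentation always exists and is unique up to a constant matrix in $GL_r$.

For two matrix fields put
\begin{equation}\label{br}
\langle U,W\rangle(X,Y)=(\partial_{UX}W)Y-(\partial_{WY}U)X-U(\partial_XW)Y+W(\partial_YU)X .
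\end{equation}
With $[K,\tilde K]=\tilde K'K-K'\tilde K$, the commutator of two flows is
\[
[Uu_x,Wu_x]=[W,U]u_{xx}+\langle U,W\rangle(u_x,u_x).
\]
We call $W$ a {\it symmetry} of (\ref{sys}) if $[Vu_x,Wu_x]=0$. We call a one-form $\alpha$ a {\it conservation law} if $\alpha$ and $\alpha V$ are closed.

If $U$ and $W$ commute, then (\ref{br}) is a tensor. In particular $\langle A,A\rangle$ is the Nijenhuis torsion of $A$. For commuting $U,W$ and closed $\alpha$ we have
\begin{gather}
\langle U,W\rangle(\,\cdot\,,Y)=W\,\mathrm{Lie}_YU-\mathrm{Lie}_{WY}U,\label{lie}\\
\alpha\big(\langle U,W\rangle(X,Y)\big)=d(\alpha U)(X,WY)+d(\alpha W)(UX,Y)-d(\alpha UW)(X,Y).\label{id1}
\end{gather}
Both identities follow by expansion. In (\ref{id1}) the derivatives of $\alpha$ cancel in pairs, because its Jacobian matrix is symmetric.

Given (\ref{R}), a matrix field $W$ and a closed form $\alpha$, define
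\begin{align*}
T_W(X,Y)&=\langle W,A\rangle(X,Y)-\gamma^b(Y)\,WW_bX+\gamma^b(WY)\,W_bX,\\
E_W&=d(\alpha AW)-\alpha W_b\wedge\gamma^bW .
\end{align*}
When all the matrices commute, (\ref{id1}) gives
\begin{equation}\label{id2}
\alpha\big(T_W(X,Y)\big)=d(\alpha W)(X,AY)+E_I(WX,Y)-E_W(X,Y),
\end{equation}
where $I$ is the identity matrix.

Recall that a cyclic matrix $U$ has a cyclic vector $e$, which means that $e,Ue,\dots,U^{n-1}e$ is a basis. The matrices commuting with $U$ are the polynomials in $U$.

\stat{Lemma 1}{\it Let $U$ be a cyclic matrix field.

(a) If a skew bilinear form $\omega$, with scalar or vector values, satisfies $\omega(UX,X)=0$ for all $X$, then $\omega=0$.

(b) At a given point, the values of $\alpha$ and of $d(\alpha U)$ can be prescribed arbitrarily for a closed form $\alpha$.}

\stat{Proof}(a) Polarization gives $\omega(UX,Y)=\omega(X,UY)$. Hence $\omega(U^ie,U^je)=\omega(e,U^{i+j}e)$ is both symmetric and skew in $i,j$.

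(b) Let $\alpha$ be the differential of a quadratic polynomial with Hessian $H$. At the given point, $d(\alpha U)(X,Y)$ equals $H(X,UY)-H(UX,Y)$ plus a term that depends only on the value of $\alpha$. A symmetric $H$ in the kernel of this map is determined by $H(e,\cdot\,)$. So the kernel has dimension at most $n$. The image then has dimension at least $n(n-1)/2$ and contains all skew forms. $\Box$

\stat{Lemma 2}{\it The operator (\ref{R}) is a recursion operator of (\ref{sys}) if
\begin{equation}\label{C}
\begin{gathered}
[A,V]=0,\qquad T_V=0,\\
\text{the $W_a$ are symmetries and the $\gamma^a$ are conservation laws.}
\end{gathered}
\end{equation}
For a minimal presentation these conditions are also necessary.}

\stat{Proof}Put $\xi^b=D^{-1}\gamma^b(\phi)$. Then
\begin{equation}\label{Rp}
\R'[\chi]\phi=(\partial_\chi A)\phi+\xi^bK_b'\chi+K_bD^{-1}\big((\partial_\chi\gamma^b)\phi\big).
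\end{equation}
For any $K=Wu_x$ we have $K'\phi=W\phi_x+(\partial_\phi W)u_x$, and therefore
\begin{equation}\label{parts}
(\partial_K\gamma^b)\phi+\gamma^b(K'\phi)=D\big(\gamma^b(W\phi)\big)+d\gamma^b(Wu_x,\phi)-d(\gamma^bW)(u_x,\phi).
\end{equation}
For $K=Vu_x$ these formulas give
\begin{align*}
(\R'[K]-K'\R+\R K')\phi={}&[A,V]\phi_x+T_V(u_x,\phi)+[K,K_b]\,D^{-1}\gamma^b(\phi)\\
&+K_bD^{-1}\big(d\gamma^b(Vu_x,\phi)-d(\gamma^bV)(u_x,\phi)\big).
\end{align*}
This proves sufficiency for every $V$.

For necessity we use the standing assumption that $V$ is cyclic. The differential part and the nonlocal part of the last operator must vanish separately. A sum $\sum f_iD^{-1}g_i$ is zero only if $\sum f_i\otimes g_i=0$ over $\mathbb C$. The right factors in the first nonlocal sum do not contain $u_x$, while those in the second are linear in $u_x$. So each sum vanishes. By minimality,
\[
[K,K_b]=0,\qquad d\gamma^b(VX,Y)=d(\gamma^bV)(X,Y).
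\]
Putting $Y=X$ and using Lemma 1(a), we get $d\gamma^b=0$. Then $d(\gamma^bV)=0$ as well. $\Box$

\stat{Theorem 3}{\it Let $V$ be cyclic, and let $\R$ be a recursion operator of (\ref{sys}), presented so that (\ref{C}) holds. Then $A$ and the $W_a$ commute with each other, and
\begin{equation}\label{S}
\langle A,A\rangle=0,\qquad T_{W_a}=0,\qquad d\gamma^b=0,\qquad d(\gamma^bA)=\gamma^bW_a\wedge\gamma^a .
\end{equation}
The operator $\R$ is hereditary. It maps the flow of a symmetry to the flow of a symmetry, and all these flows commute.}

\stat{Proof}Let $\mathcal Z$ be the algebra of matrix fields commuting with $V$. Its elements are the polynomials in $V$ whose coefficients are functions of $u$. So $\mathcal Z$ is commutative, and it contains $A$ and all symmetries.

{\it Step 1.} Fix a point. Call a closed form $\alpha$ {\it admissible} if $d(\alpha V)=0$ at this point. By Lemma 1(b), every covector is the value of an admissible form. Conservation laws are admissible at every point. The identities in this step are taken at the fixed point, for admissible $\alpha$.

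Let $W$ be a symmetry. By (\ref{id1}),
\[
0=\alpha\big(\langle V,W\rangle(X,X)\big)=d(\alpha W)(VX,X).
\]
Lemma 1(a) gives
\begin{equation}\label{aW}
d(\alpha W)=0 .
\end{equation}
In particular, the forms $\gamma^bW$ are closed. For two symmetries $U$ and $W$, (\ref{id1}) and (\ref{aW}) give $\alpha(\langle U,W\rangle(X,X))=0$. So their flows commute.

Next put $W=V$ and $Y=X$ in (\ref{id2}). We get $E_I(VX,X)=0$, hence $E_I=0$. For $\alpha=\gamma^b$ this is the last equation in (\ref{S}). For any symmetry $W$, (\ref{id2}) now reads
\begin{equation}\label{TE}
\alpha\circ T_W=-E_W .
\end{equation}
Thus $T_W$ is skew.

{\it Step 2.} Fix a vector field $Y$, and put $\delta(W)=\langle W,A\rangle(\,\cdot\,,Y)$ for $W\in\mathcal Z$. By (\ref{lie}),
\[
\delta(UW)=\delta(U)W+U\delta(W),\qquad \delta(fI)=df(Y)A-df(AY)I .
\]
The condition $T_V=0$ shows that $\delta(V)\in\mathcal Z$. Hence $\delta(\mathcal Z)\subset\mathcal Z$.

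Now let $\omega$ be either $\langle A,A\rangle$ or $T_W$ with $W$ a symmetry. Then $\omega$ is skew and $\omega(\,\cdot\,,Y)\in\mathcal Z$. So $\omega(VX,X)=V\omega(X,X)=0$, and $\omega=0$ by Lemma 1(a). This completes the proof of (\ref{S}).

{\it Step 3.} Let $W$ be a symmetry, and choose $h^b$ with $dh^b=\gamma^bW$. Then $\R(Wu_x)=Uu_x$ with $U=AW+h^bW_b\in\mathcal Z$. For admissible $\alpha$, equations (\ref{aW}), (\ref{TE}) and Step 2 give $d(\alpha U)=E_W=0$ at the fixed point. By (\ref{id1}), $\langle V,U\rangle(X,X)=0$. So $U$ is a symmetry.

{\it Step 4.} Put $\xi^a=D^{-1}\gamma^a(\phi)$ and $\eta^a=D^{-1}\gamma^a(\psi)$. Since the $\gamma^a$ are closed, (\ref{Rp}) gives
\[
Z:=\R'[\phi]\psi-\R'[\psi]\phi=(\partial_\phi A)\psi-(\partial_\psi A)\phi+\eta^aK_a'\phi-\xi^aK_a'\psi .
\]
We must show that $\mathcal N=\R'[\R\phi]\psi-\R'[\R\psi]\phi-\R Z$ vanishes. The forms $\gamma^b$ and $\gamma^bW_a$ are closed. So by (\ref{parts}) the expression under $K_bD^{-1}$ in $\mathcal N$ is
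\[
-d(\gamma^bA)(\phi,\psi)-\eta^aD\big(\gamma^b(W_a\phi)\big)+\xi^aD\big(\gamma^b(W_a\psi)\big).
\]
Integrate the last two terms by parts. The terms of $\mathcal N$ that contain $\eta^a$ and no $\xi^b$ then have the coefficient
\[
K_a'(A\phi)-AK_a'\phi-(\partial_{K_a}A)\phi+\gamma^b(\phi)W_aK_b-\gamma^b(W_a\phi)K_b=-T_{W_a}(u_x,\phi).
\]
Altogether,
\begin{equation}\label{tors}
\begin{aligned}
\mathcal N={}&\langle A,A\rangle(\phi,\psi)+\xi^aT_{W_a}(u_x,\psi)-\eta^aT_{W_a}(u_x,\phi)+\xi^b\eta^a[K_b,K_a]\\
&-K_bD^{-1}\Big(\big(d(\gamma^bA)-\gamma^bW_a\wedge\gamma^a\big)(\phi,\psi)\Big).
\end{aligned}
\end{equation}
Every term vanishes by (\ref{S}) and Step 1. $\Box$

\stat{Theorem 4}{\it (a) Let $V$ be arbitrary. If (\ref{lin}) is a faithful rational Lax representation of (\ref{sys}), then (\ref{C}) holds. So (\ref{R}) is a recursion operator.

(b) Let $V$ be cyclic, and let $\R$ be a recursion operator presented so that (\ref{C}) holds. Then (\ref{lin}) is a rational Lax representation. If the conservation laws of (\ref{sys}) span the cotangent space, it can be made faithful without changing $\R$.}

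\stat{Proof}The integrability conditions of (\ref{lin}) are
\begin{equation}\label{curv}
d\big(\gamma^b(A-\lambda)^{-1}W\big)+\gamma^b(A-\lambda)^{-1}W_a\wedge\gamma^a(A-\lambda)^{-1}W=0
\end{equation}
for $W=I,W_1,\dots,W_r,V$.

(a) The terms of order $\lambda^{-1}$ in (\ref{curv}) show that the $\gamma^b$ are conservation laws. Take a solution of (\ref{lin}) and put $\alpha=d\rho$. The forms $\alpha V=d\tau$ and $\alpha W_a=d\sigma_a$ are closed. So $\alpha(\langle V,W_a\rangle(X,X))=0$ by (\ref{id1}). Moreover,
\[
\alpha A=\lambda\alpha+\sigma_b\gamma^b,\qquad \alpha AV=\lambda\alpha V+\sigma_b\gamma^bV .
\]
Applying $d$ gives $E_I=E_V=0$. Hence $\alpha\circ T_V=0$ by (\ref{id2}). Since these forms $\alpha$ span the cotangent space at a generic point, (\ref{C}) follows.

(b) Let $\alpha$ be a conservation law. The proof of Theorem 3 shows that $\alpha W_b=ds_b$ for some functions $s_b$, and that $E_I=E_V=0$. The last two equations say that $\alpha A-s_b\gamma^b$ is again a conservation law. Starting from $\alpha_0=\gamma^c$, we obtain conservation laws
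\[
\alpha_{k+1}=\alpha_kA-s_{k,b}\gamma^b,\qquad ds_{k,b}=\alpha_kW_b .
\]
Define formal series by
\[
d\rho=-\sum_{k\ge0}\lambda^{-k-1}\alpha_k,\qquad
\sigma_b=\delta^c_b-\sum_{k\ge0}\lambda^{-k-1}s_{k,b},\qquad d\tau=d\rho\;V .
\]
They solve (\ref{lin}). For $c=1,\dots,r$ the rows $\sigma$ form a matrix $I+O(\lambda^{-1})$, which is invertible. So (\ref{curv}) holds as a formal series in $\lambda^{-1}$. Being rational in $\lambda$, it holds identically.

Finally, we may add tails in which $W_a=0$ and $\gamma^a$ is any conservation law. This preserves both $\R$ and (\ref{C}), and proves the last claim. $\Box$

\section*{III. Classification}

We now solve (\ref{S}) for regular operators. Regularity is a mild restriction. Suppose that $V$ has simple eigenvalues $v^i$ with eigenvectors $X_i$, and let $AX_i=\mu_iX_i$. For $j\ne i$, the $X_i$-component of $T_V(X_j,X_i)=0$ reads $(v^j-v^i)X_j(\mu_i)=0$. Hence two eigenvalues of $A$ can coincide identically only if they are constant. So $\R$ is regular at generic points unless $A$ has a repeated constant eigenvalue. Theorems 3 and 4 cover that case, but we do not parametrize it.

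\stat{Theorem 5}{\it Let $A$ be cyclic, with $\langle A,A\rangle=0$. Let $c(x)$ be a curve whose tangent at $x=0$ is a cyclic vector of $A$. Along $c$, prescribe arbitrary covectors $\gamma^1,\dots,\gamma^r$ and arbitrary matrices $W_1,\dots,W_r,V$ commuting with $A$.

(a) Near $c(0)$ these data extend uniquely to a solution of (\ref{S}) and $T_V=0$ in which the $W_a$ and $V$ commute with $A$.

(b) For this solution, (\ref{R}) is a hereditary recursion operator of (\ref{sys}). Every recursion operator (\ref{R}) with leading term $A$, of any system with cyclic $V$, is obtained in this way.

(c) The system (\ref{sys}) has conservation laws with arbitrary values along $c$. It also has symmetries with arbitrary values along $c$ commuting with $A$. The presentation is minimal exactly when the data for the $W_a$ and the data for the $\gamma^a$ are both linearly independent.}

\medskip
So the operator is given by $2nr$ functions of one variable, up to a constant matrix in $GL_r$. The systems admitting it depend on $n$ further functions.

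\stat{Proof}{\it Step 1: the diagonal case.} Let $A=\mathrm{diag}(\mu_i(u^i))$ with distinct $\mu_i(0)$, and let $c$ be the line $u^1=\dots=u^n=x$. Write $W_a=\mathrm{diag}(w^i_a)$ and $V=\mathrm{diag}(v^i)$. For $i\ne j$ put
\begin{equation}\label{Gam}
\kappa_{ij}=w^i_b\gamma^b_j,\qquad \Gamma_{ij}=\frac{\kappa_{ij}}{\mu_j-\mu_i}.
\end{equation}
For $W=\mathrm{diag}(w^i)$ we find $T_W(\partial_i,\partial_i)=0$ and
\[
T_W(\partial_i,\partial_j)=\big((\mu_i-\mu_j)\partial_jw^i+\kappa_{ij}(w^j-w^i)\big)\partial_i .
\]
So (\ref{S}) and $T_V=0$ become
\begin{equation}\label{D}
\partial_jw^i=\Gamma_{ij}(w^j-w^i),\qquad
\partial_j\gamma_i=\Gamma_{ij}\gamma_i+\Gamma_{ji}\gamma_j\qquad(i\ne j),
\end{equation}
for $w=w_1,\dots,w_r,v$ and $\gamma=\gamma^1,\dots,\gamma^r$. For distinct $i,j,l$ these equations give
\begin{equation}\label{kap}
\partial_l\kappa_{ij}=\Gamma_{il}\kappa_{lj}+\Gamma_{lj}\kappa_{il}+(\Gamma_{jl}-\Gamma_{il})\kappa_{ij}.
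\end{equation}
Under the substitution (\ref{Gam}), equation (\ref{kap}) is equivalent to
\begin{equation}\label{ts}
\partial_l\Gamma_{ij}=\Gamma_{il}\Gamma_{lj}+\Gamma_{ij}\Gamma_{jl}-\Gamma_{ij}\Gamma_{il}.
\end{equation}
This is Tsarev's semi-Hamiltonian condition \cite{Ts}. Using it we compute
\begin{align*}
\partial_l\partial_jw^i={}&\Gamma_{ij}\Gamma_{jl}(w^l-w^i)+\Gamma_{il}\Gamma_{lj}(w^j-w^i)-\Gamma_{ij}\Gamma_{il}(w^j+w^l-2w^i),\\
\partial_l\partial_j\gamma_i={}&(\Gamma_{ij}\Gamma_{jl}+\Gamma_{il}\Gamma_{lj})\gamma_i+(\Gamma_{ji}\Gamma_{il}+\Gamma_{jl}\Gamma_{li})\gamma_j
+(\Gamma_{li}\Gamma_{ij}+\Gamma_{lj}\Gamma_{ji})\gamma_l .
\end{align*}
Both expressions are symmetric in $j$ and $l$.

Write (\ref{Gam}), (\ref{D}) as $\partial_jy^i=F_{ij}(u,y)$ for $j\ne i$, where $y^i=(v^i,w^i_a,\gamma^a_i)$. Use the coordinates $x=u^n$ and $u^j-u^n$ $(j<n)$. Then $\partial_x=\sum_j\partial_j$, so
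\[
\partial_iy^i=\partial_xy^i-\sum_{j\ne i}F_{ij}.
\]
We obtain one evolution system for each $\partial_j$. We have just checked that $[\partial_j,\partial_l]y^i=0$ for $i\ne j,l$. The same holds for $i=j$, because the sum of all the flows is $\partial_x$, which commutes with each of them. By the Cauchy--Kovalevskaya theorem, these commuting systems have a common solution with any holomorphic data on $c$.

{\it Step 2: uniqueness.} For general $A$, the condition $\langle A,A\rangle=0$ and (\ref{lie}) imply $\langle A^k,A^l\rangle=0$. So the flows $A^ku_x$ commute. Their common solution with initial curve $c$ defines coordinates $t_0=x,t_1,\dots,t_{n-1}$. In this step $\partial_k=\partial/\partial t_k$. Then $A\partial_k=\partial_{k+1}$ for $k\le n-2$, so $A$ is the companion matrix with last column $f=A\partial_{n-1}$. A matrix $W$ commuting with $A$ is determined by the vector $w=W\partial_0$, namely $W=\sum_kw^kA^k$.

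For $k\le n-2$, (\ref{lie}) gives $\langle W,A\rangle(\,\cdot\,,\partial_k)=A\,\partial_kW-\partial_{k+1}W$. Therefore (\ref{S}) and $T_V=0$ imply
\begin{equation}\label{CK}
\begin{aligned}
\partial_{k+1}f&=A\,\partial_kf,\\
\partial_{k+1}w&=A\,\partial_kw+\gamma^b(A^kw)\,w_b-\gamma^b(\partial_k)\,Ww_b,\\
\partial_{k+1}\gamma&=\partial_k(\gamma A)-(\gamma W_b\wedge\gamma^b)(\partial_k,\cdot\,),
\end{aligned}
\end{equation}
for $W=W_1,\dots,W_r,V$ and $\gamma=\gamma^1,\dots,\gamma^r$.

Regard $f$ as an unknown too, and start from the data on the $t_0$-axis. The Cauchy--Kovalevskaya theorem for (\ref{CK}) with $k=0$ extends them to the $(t_0,t_1)$-plane. The equations with $k=1$ extend them in $t_2$, and so on. Call the result the {\it candidate}. Any solution must equal the candidate, which proves uniqueness. The first equation in (\ref{CK}) involves only $f$, so the candidate has the given matrix $A$.

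{\it Step 3: existence.} Choose a constant vector $g$ such that the companion matrix of $f(0)+g$ has simple spectrum. The discriminant of the companion matrix of $f(0)+\varepsilon g$ is then a nonzero polynomial in $\varepsilon$. So that matrix has simple spectrum for all small $\varepsilon\ne0$. Replace the initial value $f(x)$ by $f(x)+\varepsilon g$, and keep the vectors $w$ and the covectors $\gamma$. The candidate is holomorphic on a polydisc in $(t,\varepsilon)$.

Fix a small $\varepsilon\ne0$. Let $\mu_i(x)$ be the eigenvalues of the companion matrix of $f(x)+\varepsilon g$. In its own companion coordinates, the diagonal model of Step 1 with these $\mu_i$ has the initial value $f(x)+\varepsilon g$, because the last column is determined by the characteristic polynomial. Step 1 gives a true solution with our data. By Step 2 it equals the candidate near $t=0$. Hence the candidate satisfies (\ref{S}) and $T_V=0$ near $t=0$, and so on the whole polydisc in $t$. Letting $\varepsilon\to0$ proves (a).

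{\it Step 4: proof of (b).} Fix a point. By Lemma 1(b) with $U=A$, every covector there is the value of a closed form $\alpha$ with $E_I=0$ at that point. The forms $\gamma^b$ have this property at every point. Let $W$ be $V$ or one of the $W_a$. Then (\ref{id2}) with $Y=X$ gives $d(\alpha W)(X,AX)=0$. So $d(\alpha W)=0$ at the point.

It follows that $\gamma^bV$ and $\gamma^bW_a$ are closed. By (\ref{id1}), the flows of $V,W_1,\dots,W_r$ commute. Thus (\ref{C}) holds, formula (\ref{tors}) applies, and $\mathcal N=0$. The converse statement follows from Lemma 2, Theorem 3 and (a).

{\it Step 5: proof of (c).} Regard the summed factors $w_b$ and $\gamma^b$ in (\ref{CK}) as known coefficients. The equations for $w$ and $\gamma$ are then linear and homogeneous. So a linear relation among the data persists for the solution. This proves the claim about minimality.

Now add one more tail, in which one of $W_{r+1}$ and $\gamma^{r+1}$ has zero data and the other has arbitrary data. The zero data remain zero, so the old unknowns do not change. By Step 4, the other member of the pair is a conservation law or a symmetry, respectively. $\Box$

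\medskip
For simple spectrum the nonlinear system (\ref{Gam}), (\ref{D}) can be solved by linear steps, using the dressing method of \cite{ZS}. Let $r\ge1$. For each $i$ take a row and a column of arbitrary functions of one variable,
\[
\mathbf w^i(s)=(w^i_1,\dots,w^i_r,1,v^i),\qquad \mathbf g_i(s)=(\gamma^1_i,\dots,\gamma^r_i,0,0)^T .
\]
Let $G_i(s,\lambda)$ be the solution of
\[
\partial_sG_i=G_i\,\frac{\mathbf g_i(s)\mathbf w^i(s)}{\mu_i(s)-\lambda},\qquad G_i(0,\lambda)=I .
\]
Take disjoint closed discs centred at the points $\mu_i(0)$. For small $u$, the matrix $G_i(u^i,\lambda)$ is close to $I$ on the boundary of the $i$-th disc. So there is a unique factorization $\Psi=G_i(u^i,\lambda)H_i$ on these circles, holomorphic in $u$, with the following properties. The matrix $\Psi$ is holomorphic and invertible outside the discs, and $\Psi(\infty)=I$. The matrix $H_i$ is holomorphic and invertible in the $i$-th disc.

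\stat{Lemma 6}{\it Evaluate $\mathbf w^i(u^i)H_i$ and $H_i^{-1}\mathbf g_i(u^i)$ at $\lambda=\mu_i(u^i)$. Divide the row by its entry number $r+1$, and multiply the column by the same entry. The result solves (\ref{Gam}), (\ref{D}), and every solution near $0$ is obtained in this way.}

\stat{Proof}The last two rows of $G_i$ are those of $I$. By Liouville's theorem the same is true of $\Psi$ and $H_i$. So the new column $\tilde{\mathbf g}_i$ and row $\tilde{\mathbf w}^i$ have the same shape as $\mathbf g_i$ and $\mathbf w^i$.

The matrix $\Psi^{-1}\partial_i\Psi$ vanishes at infinity. It extends into the discs with a single simple pole, at $\mu_i(u^i)$. Hence
\[
\partial_i\Psi=\Psi\,\frac{\tilde{\mathbf g}_i\tilde{\mathbf w}^i}{\mu_i-\lambda}.
\]
This is (\ref{lin}), with fundamental matrix $\Psi$. If the $v^i(0)$ are distinct and all $\mathbf g_i(0)\ne0$, then $V$ is cyclic and the representation is faithful. Theorems 4(a) and 3 then give (\ref{D}). Any data acquire these two properties after we add suitable small constants, so (\ref{D}) holds in general by continuity.

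On the $i$-th coordinate axis $H_i=I$. So the new row and column reduce there to the given ones. Finally, a solution of (\ref{Gam}), (\ref{D}) is determined by these restrictions. Indeed, the equations give recursively all Taylor coefficients of $y^i$ except those of the pure powers of $u^i$. $\Box$

\medskip
Consider now diagonal systems $u^i_t=v^iu^i_x$ with distinct velocities, and put $\Gamma_{ij}=\partial_jv^i/(v^j-v^i)$. A regular recursion operator of such a system has diagonal $A$ and $W_a$, and $\langle A,A\rangle=0$ means that $\mu_i=\mu_i(u^i)$. So it is described by (\ref{Gam}), (\ref{D}), and the system satisfies (\ref{ts}). The next theorem shows that every $r$ gives new systems. It also shows that, if $r$ is not bounded, there is no further condition on a finite jet.

\stat{Theorem 7}{\it Let $n\ge2$.

(a) For every $r\ge1$ there is a diagonal system that has a regular recursion operator with $r$ tails, but on no open set has one with fewer tails.

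(b) Take any semi-Hamiltonian system near $0$ and any $k\ge1$. There is a diagonal system whose velocities differ from the given ones by $O(|u|^{k+1})$ and which has a regular recursion operator with at most $nk$ tails.}

\stat{Proof}We use Cauchy data on the line $u^1=\dots=u^n$. The terms of degree $d-1$ in (\ref{D}) give all coefficients of degree $d$ of $y^i$ except that of $(u^i)^d$. The data then give the remaining one.

(a) The Taylor coefficients of degree less than $k$ of the $\Gamma_{ij}$ are rational functions of $(2r+1)nk$ numbers. These numbers are the coefficients of degree less than $k$ of the data $\mu_i,w^i_b,\gamma^b_i$. Let $Z_r$ be the Zariski closure of the image of this map. Then $Z_{r-1}\subset Z_r$ and $\dim Z_{r-1}\le(2r-1)nk$.

To bound $\dim Z_r$ from below, fix the $\mu_i$ and multiply the data for the $\gamma^b$ by $\varepsilon$. The Taylor coefficients of $\varepsilon^{-1}(\mu_j-\mu_i)\Gamma_{ij}$ are polynomial in $\varepsilon$ and in the data. At $\varepsilon=0$ this function equals $w^i_b(u^i)\gamma^b_j(u^j)$, where the factors are the data. At the data $w^i_b=\gamma^b_i=x^{b-1}$ its variation is
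\[
\sum_{b=1}^r\Big(\delta w^i_b(u^i)\,(u^j)^{b-1}+(u^i)^{b-1}\,\delta\gamma^b_j(u^j)\Big).
\]
The terms of degree less than $k$ in these expressions determine the coefficients of $x^m$ in all $\delta w^i_b$ and $\delta\gamma^b_j$ for $r\le m\le k-r$. So the differential of the map has rank at least $2nr(k-2r+1)$ at $\varepsilon=0$, and hence also for small $\varepsilon\ne0$. For $k=4r^2$ this gives
\[
\dim Z_r\ge2nr(k-2r+1)>(2r-1)nk .
\]
Choose polynomial data whose image lies outside $Z_{r-1}$, and take distinct constants as the data for the $v^i$. Since $Z_{r-1}$ is closed, the jets of the $\Gamma_{ij}$ at all points near $0$ also lie outside it. Restricting to a small ball proves (a).

(b) Fix functions $\mu_i(u^i)$ with distinct values at $0$, and let $\Gamma_{ij}$ be the coefficients of the given system. With these coefficients the equations (\ref{D}) are linear. By (\ref{ts}) and the argument of Step 1 above, they are solvable for arbitrary data. Let $w_{l,m}$ and $\gamma^{l,m}$ be the solutions whose $i$-th component has the data $\delta_{il}x^m$. That component equals $\delta_{il}(u^l)^m+O(|u|^{m+1})$.

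As the $\gamma^b$ take the $nk$ forms $\gamma^{l,m}$ with $0\le m<k$. We choose solutions $w_b$ step by step, starting from zero, so as to reduce the error
\[
e_{ij}=w^i_b\gamma^b_j-(\mu_j-\mu_i)\Gamma_{ij}\qquad(i\ne j).
\]
Both terms of $e_{ij}$ satisfy the linear equation (\ref{kap}), and so does $e_{ij}$.

Suppose that all $e_{ij}=O(|u|^d)$ for some $d<k$. Then $\partial_le_{ij}=O(|u|^d)$ for $l\ne i,j$. So the terms of degree $d$ in $e_{ij}$ involve only $u^i$ and $u^j$. We remove the monomial $(u^i)^{d-m}(u^j)^m$ from $e_{ij}$ by adding a multiple of $w_{i,d-m}$ to the partner of $\gamma^{j,m}$. No other term of degree at most $d$ changes. By induction we reach $e_{ij}=O(|u|^k)$.

The functions $v,w_b,\gamma^b$ now satisfy the nonlinear system (\ref{Gam}), (\ref{D}) up to $O(|u|^k)$. The exact solution with the same Cauchy data therefore differs from them by $O(|u|^{k+1})$. Theorem 5 applies to this solution. $\Box$

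\section*{IV. Examples}

\stat{Example 8}Consider (\ref{lax}) with
\[
L=\frac{\Delta_1}{\Delta_2},\qquad \Delta_2=p^{m_0}\prod_{k=1}^{\ell}(p-q_k)^{m_k},\qquad m_0\ge0,\quad m_k\ge1 .
\]
Here $\Delta_1$ is monic and coprime to $\Delta_2$, and $N=\deg\Delta_1>M=\deg\Delta_2$. The $q_k$ are distinct and nonzero. The $n=N+\ell$ fields are the $q_k$ and the lower coefficients of $\Delta_1$.

For each pole $c$ of $L$, including $c=\infty$, let $m_c$ be its order and put $z_c=L^{1/m_c}$. Let $B_{c,j}$ be the polar part of $z_c^j$ at $c$. At infinity the polar part includes the constant term. Define functions $h_{c,l}(u)$ by the expansion
\[
\log p=\nu_c\log z_c+\sum_{l\ge0}h_{c,l}\,z_c^{-l},
\]
where $\nu_c=1,-1,0$ for $c=\infty,0,q_k$ respectively. Note that $h_{\infty,0}=0$.

Put $\Pi=\prod_k(p-q_k)$. Then $pL_p=\Theta/(\Delta_2\Pi)$, where $\Theta$ has degree $n$ and is coprime to $\Delta_2$. We identify a tangent vector with the corresponding variation of $L$,
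\[
\phi=\frac{F}{\Delta_2\Pi},\qquad \deg F<n,
\]
and so with a class in $\mathbb C[p]/(\Theta)$.

Near each pole of $L$, we may replace $B=B_{c,j}$ in $\{B,L\}$ by a function that is regular there, and that vanishes there if the pole is $\infty$. Hence $\{B,L\}$ is a tangent vector. Reducing modulo $\Theta$, we see that the matrix $W_B$ of the flow (\ref{lax}) is multiplication by $pB_p$.

\stat{Lemma 9}{\it Let $A$ be multiplication by $L$ in $\mathbb C[p]/(\Theta)$. Then
\begin{equation}\label{RL}
\R=A-\sum_c\sum_{j=1}^{m_c}\{B_{c,j},L\}\,D^{-1}dh_{c,m_c-j}
\end{equation}
is a hereditary recursion operator of every flow $L_t=\{B_{c,j},L\}$, $j\ge1$. Its minimal presentation has exactly $N-1$ tails.}

\stat{Proof}Let $\mathcal P$ be the space of functions $C/\Delta_2$ with $\deg C<N$. It has a basis $(B_a)$ consisting of the $B_{c,j}$ with $1\le j\le m_c$ for finite $c$, and with $0\le j<m_\infty$ for $c=\infty$.

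Since $\Delta_2$ and $\Theta$ are coprime, a count of dimensions gives a unique decomposition $\Delta_1F=\Delta_2F_1+\Theta C$ with $\deg F_1<n$ and $\deg C<N$. We write it as
\begin{equation}\label{div}
L\phi=A\phi+pL_p\,\gamma^a(\phi)B_a ,
\end{equation}
which defines $N$ one-forms $\gamma^a$. The function $A\phi/(pL_p)=F_1/\Theta$ is regular at the finite poles of $L$ and vanishes at infinity. So $\gamma^a(\phi)B_a$ is the sum of the polar parts of $L\phi/(pL_p)$ at the poles of $L$. The variation of $\log p$ at fixed $L$ is $-\phi/(pL_p)$. Hence near $c$
\[
\frac{L\phi}{pL_p}=-\sum_{l\ge0}dh_{c,l}(\phi)\,z_c^{m_c-l}.
\]
Thus $\gamma^{c,j}=-dh_{c,m_c-j}$, and (\ref{RL}) is (\ref{R}) with $W_a=W_{B_a}$.

Let $V=W_B$ be any of the flows. For large $\lambda$, take a root $p$ of $L=\lambda$ and put
\[
\rho=\log p,\qquad \sigma_a=B_a(p),\qquad \tau=B(p).
\]
Evaluating (\ref{div}) at this root gives $d\rho\,(A-\lambda)=\sigma_a\gamma^a$. The Lax equations, written as conservation laws, give $d\sigma_a=d\rho\,W_a$ and $d\tau=d\rho\,V$. So we have a solution of (\ref{lin}) with $r=N$.

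A nonzero element of $\mathcal P$ cannot vanish at all $N$ roots. Hence the roots give $N$ independent rows $\sigma$. Together with the additive constants in $\rho$ and $\tau$, they form a fundamental system. The representation is faithful, because a variation $\phi$ that vanishes at the roots for all large $\lambda$ is zero. By Theorem 4(a), $\R$ is a recursion operator. For $B=B_{\infty,1}$ the matrix $V$ is multiplication by $p$, which is cyclic at every point. So $\R$ is hereditary by Theorem 3.

It remains to count the tails. In the decomposition above, $C=0$ exactly when $F=\Delta_2F_2$ with $\deg F_2<\ell$. So the map $\phi\mapsto(\gamma^a(\phi))$ has rank $n-\ell=N$, and the $\gamma^a$ are independent. For $B\in\mathcal P$ the function $pB_p$ has the form $F/(\Delta_2\Pi)$ with $\deg F<n$. It therefore vanishes modulo $\Theta$ only if $B$ is constant. So the tail with $B_{\infty,0}=1$ is zero, and the other $N-1$ matrices $W_a$ are independent. $\Box$

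\medskip
By (\ref{div}), $\R\phi=L\phi+\{R,L\}$ with $R=\big(D^{-1}\gamma^a(\phi)\big)B_a$. So (\ref{RL}) solves the symmetry relation of \cite{Zh} in closed form. The degenerate case $m_0=0$ needs no separate treatment.

\stat{Example 10}Let $L=p+S+P/(p+Q)$, the degenerate example of \cite{Str,Zh}. Here $N=2$, so there is one tail. In the fields $(S,P,Q)$, formula (\ref{RL}) reads
\[
\R=\begin{pmatrix}S&1&P/Q\\ 2P&S-Q&-2P\\ Q&-1&S-Q+P/Q\end{pmatrix}
+\begin{pmatrix}P_x\\ PS_x-(PQ)_x\\ Q(S_x-Q_x)\end{pmatrix}D^{-1}\begin{pmatrix}0&0&Q^{-1}\end{pmatrix}.
\]
This is the operator of \cite{Zh}, up to two misprints in the arXiv version. That version has $+1$ in position $(3,2)$, and $Q$ instead of $Q^{-1}$ after $D^{-1}$.

\stat{Example 11}In the diagonal case let $J_i$ be the $r\times r$ matrix with entries $\gamma^b_iw^i_a$. Its rank is at most one. Equations (\ref{Gam}), (\ref{D}) give
\[
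\partial_jJ_i=\frac{[J_i,J_j]}{\mu_j-\mu_i},\qquad i\ne j .
\]
Take $\mu_i=\mu_i(0)+u^i$ and constant Cauchy data. The problem is invariant under a simultaneous shift of all the $u^i$. By uniqueness so is its solution, and therefore $\sum_j\partial_jJ_i=0$. We obtain the Schlesinger equations for the matrices $-J_i$, with arbitrary initial residues of rank one.

So every local solution of the Schlesinger equations with rank-one residues gives hierarchies with a hereditary recursion operator. For $n=3$ and $r=2$ the equations reduce generically to Painlev\'e VI, whose link with three-component hierarchies is known from bi-flat F-manifolds \cite{LorP}. In Theorem 5 all these operators correspond to constant data, while the general operator depends on $2nr$ functions.

\end{document}
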